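\documentclass[reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Exp}{\mathrm{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Stationary states of the MIW model]{Counting the stationary states of the `Many Interacting Worlds' model in a general potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The `Many Interacting Worlds' (MIW) model replaces a one dimensional quantum particle by $N$ classical particles with a short range interaction. Hall, Deckert and Wiseman predicted that its number of stationary states increases with $N$. We show that, for every confining polynomial potential, with any number of wells, there is exactly one stationary state once $N$ is large. It converges to the quantum ground state in Wasserstein-$1$ distance, with the best rate and constant possible for $N$ equally weighted points, and we find the leading error in its energy. For general confining $C^1$ potentials, we show that no excited state is a limit of stationary, or nearly stationary, configurations. The excited levels appear instead as normal modes: for polynomial potentials, the frequencies of small oscillations converge to the Bohr frequencies $(E_j-E_0)/\hbar$. The proofs use a concavity property of the discrete stress, a maximum principle, and Stein's method.
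\end{abstract}

\maketitle

\section{Introduction}

Consider a quantum particle on the line in a potential $V$. In units where the mass is $1$ and $\hbar^2=8$, its stationary states solve
\begin{equation}\label{eq:sch}
-4\psi''+V\psi=E\psi .
\end{equation}
For confining $V$ there are simple eigenvalues $E_0<E_1<\cdots$, with normalized real eigenfunctions $\psi_0>0,\psi_1,\dots$. Throughout, $\rho=\psi_0^2$, $\eta=\rho'/\rho$, and $P$ is the distribution with density $\rho$.

The `Many Interacting Worlds' (MIW) model of Hall, Deckert and Wiseman \cite{HDW} has no wave function. Its state is a configuration of $N\ge2$ `worlds' in $\Omega_N=\{x\in\R^N: x_1<\dots<x_N\}$. Put
\[
d_n=x_{n+1}-x_n,\qquad r_n=1/d_n\quad(1\le n<N),\qquad r_0=r_N=0,
\]
and $w_n=r_n-r_{n-1}$ for $1\le n\le N$. The worlds move according to $\ddot x=-\nabla H(x)$, where
\begin{equation}\label{eq:H}
H(x)=\sum_{n=1}^N V(x_n)+\sum_{n=1}^N w_n^2 .
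\end{equation}
Here $r_n/N$ stands for the probability density and $w_n$ for its logarithmic derivative, so the second sum is $N$ times a discrete Fisher information. A configuration is \emph{stationary} if $\nabla H=0$. Its empirical distribution is $Q_N=\frac1N\sum_n\delta_{x_n}$.

\subsection{General aims}

The time-independent problem for the model is to determine how many stationary configurations there are, and which quantum states they approximate.

Hall, Deckert and Wiseman discuss this in \cite[Section V]{HDW}. They solve the case $N=2$ for even potentials, and predict that in general the number of stationary configurations will increase with $N$. They also propose to compute ground states by running the dynamics and repeatedly resetting the velocities to zero. Such an algorithm can stop at any local minimum of $H$. Herrmann, Hall, Wiseman and Deckert \cite{HHWD} argue heuristically that algorithms of this kind find the ground state when $V$ has only one local minimum.

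The rigorous results we know of for \eqref{eq:H} concern the harmonic oscillator $V(x)=x^2$. There the minimizer solves the recursion $w_n=-x_n$ \cite{HDW}. McKeague and Levin \cite{ML} proved that $Q_N$ converges to the Normal distribution. Chen and Th\`anh \cite{CT} showed that the Wasserstein-$1$ distance has order $\sqrt{\log N}/N$; see also \cite{MS}.

Excited states have been approached by changing the interaction \cite{MPS,GHW} or by imposing the nodes \cite{HHWD}. Simulations in \cite{GHW} show that worlds distributed according to the first excited state of the oscillator do not stay at rest under \eqref{eq:H}. Loomis and Sethuraman \cite{LS} constructed configurations that converge to each excited state of the oscillator, and on which the force vanishes in the limit away from the nodes. These are not exact critical points of $H$.

For anharmonic $V$, the minimizer no longer solves a three-term recursion. To our knowledge, even its convergence has not been proved.

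\subsection{Informal statement of results}

We solve the time-independent problem for large $N$ and polynomial $V$, and identify all possible limits for much more general $V$.

\begin{itemize}
\item[(a)] In Theorem \ref{thm:limit}, we show for confining $C^1$ potentials that all nearly stationary configurations converge to the ground state. No minimality or energy bound is assumed. In particular, the model has no excited stationary states.
\item[(b)] In Theorem \ref{thm:unique}, we show for polynomial $V$ that there is exactly one stationary configuration for large $N$, contrary to the prediction in \cite{HDW}. The relaxation algorithm reaches it from every starting point.
\item[(c)] Theorem \ref{thm:rates} gives sharp asymptotics for its span, its Wasserstein-$1$ distance to $P$, and its energy.
\item[(d)] Finally, Theorem \ref{thm:modes} recovers all the differences $E_j-E_0$ from its normal modes.
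\end{itemize}

\subsection{Proof ideas for the main theorems}

Stationarity prescribes the `stress' $r_n^2(r_{n+1}-2r_n+r_{n-1})$ as half the sum of $V'$ over the worlds $x_1,\dots,x_n$. Where the stress is negative, $r_n$ is concave in $n$. In the tails, this concavity keeps worlds from escaping. In the bulk, any limit solves \eqref{eq:sch} between its zeros, and the limiting stress at a zero would be $-2(\psi')^2<0$. A nonnegative concave function cannot have an isolated interior zero, so nodes are impossible.

For the finer results, we write $H$ as a constant, plus the squared length of the vector $e_n=w_n-\eta(x_n)$, plus a quadrature error. For quadratic $V$ the error is constant. The identity is then of the type used by Matthes and Osberger \cite{MO} and Osberger \cite{Os}, in which a discrete Fisher information is the squared gradient of a discrete entropy. With several wells the entropy need not be convex. Its Hessian $A$ is nevertheless positive at stationary configurations, because the Stein kernel of $P$ is a supersolution for $A$. It follows that every critical point of $H$ is a strict local minimum, and so there is only one.

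The Wasserstein bound uses the density approach to Stein's method \cite{Stein,CS}. Summing Stein's equation by parts against $w_n$ is taken from \cite{MS,LS}, where the recursion holds exactly. Here it holds up to the error $e$, which we bound in $\ell^1$.

\subsection{Plan of the article}

Results and remarks are in Section \ref{sec:results}. Theorems \ref{thm:limit}, \ref{thm:unique}, \ref{thm:rates} and \ref{thm:modes} are proved in Sections \ref{sec:limit}, \ref{sec:unique}, \ref{sec:rates} and \ref{sec:modes}. An appendix collects the properties of $\eta$ that we use.

\section{Results}\label{sec:results}

We use two hypotheses, of which the second implies the first.
\begin{itemize}
\item[(C)] $V\in C^1(\R)$ and $\liminf_{|x|\to\infty}\sgn(x)V'(x)>0$.
\item[(P)] $V$ is a real polynomial with leading term $a^2x^{2p}$, where $a>0$ and $p\ge1$ is an integer.
\end{itemize}
The dependence of configurations on $N$ is suppressed, and limits may be taken along any sequence $N\uparrow\infty$. We measure the failure of stationarity by
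\[
\delta_N=\frac1N\max_{1\le n\le N}\Big|\sum_{j\le n}\partial_{x_j}H\Big|\ \le\ \frac1N\sum_{n=1}^N|\partial_{x_n}H| .
\]

\begin{theorem}\label{thm:limit}
Assume {\rm(C)}. For any configurations with $\delta_N\to0$, we have $Q_N\to P$ weakly. Moreover, for every $L>0$,
\begin{equation}\label{eq:local}
\max_{1\le n\le N}\Big|\frac{r_n}N-\rho(x_n)\Big|\to0
\qquad\text{and}\qquad
\max_{n:\,|x_n|\le L}|w_n-\eta(x_n)|\to0 .
\end{equation}
\end{theorem}

Applying this along subsequences gives the following.

\begin{corollary}\label{cor:excited}
Assume {\rm(C)}. If $Q_N$ converges weakly to $\psi_j^2\,dx$ for some $j\ge1$, then
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N|\partial_{x_n}H|>0 .
\]
In particular, no excited state is a limit of stationary configurations.
\end{corollary}

One step of the \emph{relaxation algorithm} of \cite{HDW}, with time step $t_0>0$, sends a configuration $x$ to the position at time $t_0$ of the solution of $\ddot x=-\nabla H$ started at rest at $x$.

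\begin{theorem}\label{thm:unique}
Assume {\rm(P)}. There is $N_0=N_0(V)$ such that, for $N\ge N_0$, the function $H$ has exactly one critical point in $\Omega_N$. It is the global minimum and is nondegenerate. For each initial configuration and all sufficiently small $t_0$, the relaxation algorithm converges to it.
\end{theorem}

Let $W_1$ denote the Wasserstein-$1$ distance. Thus $W_1(Q,P)$ is the supremum of $|\Exp_Q[h]-\Exp_P[h]|$ over smooth $1$-Lipschitz functions $h$, and also the $L^1$ distance between the two distribution functions. Set
\[
\ell_N=\Big(\frac{(p+1)\log N}{a}\Big)^{1/(p+1)} .
\]

\begin{theorem}\label{thm:rates}
Assume {\rm(P)}. As $N\uparrow\infty$, the stationary configuration satisfies $-x_1\sim x_N\sim\ell_N$,
\[
W_1(Q_N,P)\sim\frac{\ell_N}{2N},
\qquad\text{and}\qquad
H=NE_0-(2ap+o(1))\,\ell_N^{\,p-1}.
\]
The empirical distribution of any $N$ points has $W_1$ distance at least $(1-o(1))\ell_N/(2N)$ from $P$.
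\end{theorem}

The normal mode frequencies $0<\omega_1\le\dots\le\omega_N$ are the square roots of the eigenvalues of $\nabla^2H$ at the stationary configuration.

\begin{theorem}\label{thm:modes}
Assume {\rm(P)}. For each fixed $j\ge1$, we have $\hbar\,\omega_j\to E_j-E_0$ as $N\uparrow\infty$.
\end{theorem}

\subsection{Remarks}

We add a few comments.

\smallskip
1. Theorem \ref{thm:unique} can fail for small $N$. As noted in \cite{HDW}, for even $V$ and $N=2$, each positive root of $2y^3V'(y)=1$ gives a stationary configuration $(-y,y)$, and a polynomial $V$ can have many such roots. Our proof gives no explicit value of $N_0$.

\smallskip
2. For $V(x)=x^2$, Theorem \ref{thm:rates} gives $H=2N-2+o(1)$, in agreement with the exact value $2(N-1)$ of \cite{HDW}. It also gives $W_1(Q_N,P)\sim\sqrt{(\log N)/2}\,/N$, which has the order found in \cite{CT}. For every polynomial $V$ and large $N$, the model underestimates the ground state energy.

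\smallskip
3. For the first excited state of the oscillator, it is shown in \cite{LS} that the configurations constructed there feel a force of order at least $N$ next to the node. By Corollary \ref{cor:excited}, a total force of this order cannot be avoided by any choice of configurations, for any excited state and any potential satisfying (C).

\smallskip
4. Under (C) alone we make no claim of uniqueness. We also do not address convergence of the time-dependent dynamics.

\section{Proof of Theorem \ref{thm:limit}: Limits of nearly stationary configurations}\label{sec:limit}

Assume (C), and fix $b,c_0>0$ such that $\sgn(x)V'(x)\ge c_0$ for $|x|\ge b$. Constants $c,C>0$ never depend on $N$. Define the stress
\[
\sigma_n=r_n^2(r_{n+1}-2r_n+r_{n-1})\quad(1\le n<N),\qquad \sigma_0=\sigma_N=0 .
\]
The derivative of $\sum_jw_j^2$ with respect to $r_n$ is $-2(r_{n+1}-2r_n+r_{n-1})$, and $\partial_{x_n}r_n=r_n^2=-\partial_{x_{n+1}}r_n$. Hence
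\[
\partial_{x_n}H=V'(x_n)-2(\sigma_n-\sigma_{n-1}).
\]
Summing, we get for all $n$ that
\begin{equation}\label{eq:balance}
\Big|2\sigma_n-\sum_{j\le n}V'(x_j)\Big|\le N\delta_N,
\qquad
\Big|2\sigma_n+\sum_{j>n}V'(x_j)\Big|\le2N\delta_N .
\end{equation}
The case $n=N$ gives $|\sum_jV'(x_j)|\le N\delta_N$.

\subsection{The force carried by the tails}

\begin{lemma}\label{lem:tail}
For every configuration and every $t>b$,
\[
\frac1N\sum_{n:\,|x_n|\ge t}|V'(x_n)|\le4\delta_N+\frac{C}{(t-b)^3}.
\]
\end{lemma}

\begin{proof}
We treat the right tail; the left is the same. Let
\[
s=\frac12\sum_{x_n\ge t}V'(x_n)-N\delta_N .
\]
It suffices to show $s\le12^3N/(t-b)^3$, so suppose $s>0$. Let $l\le k$ be the first indices with $x_l>b$ and $x_k\ge t$. Then $l\ge2$, since otherwise $\sum_jV'(x_j)>2N\delta_N$. By \eqref{eq:balance}, $-\sigma_n\ge s$ for $l-1\le n\le k-1$. In particular, $r$ is concave on the indices $l-2,\dots,k$.

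Fix $n$ with $l-1\le n\le k-1$, and put $i=\min(n-l+2,k-n)\ge1$. For $|j|\le i$, concavity gives $r_{n+j}\le r_{n+j}+r_{n-j}\le2r_n$. Therefore
\[
2r_n\ge2r_n-r_{n+i}-r_{n-i}
=\sum_{|j|<i}(i-|j|)\frac{-\sigma_{n+j}}{r_{n+j}^2}
\ge\frac{i^2s}{4r_n^2},
\]
that is, $d_n\le2s^{-1/3}i^{-2/3}$. Each value of $i$ occurs at most twice, so
\[
t-b\le\sum_{n=l-1}^{k-1}d_n\le4s^{-1/3}\sum_{i=1}^Ni^{-2/3}\le12(N/s)^{1/3}. \qedhere
\]
\end{proof}

\subsection{Compactness in the mass variable}

Suppose now that $\delta_N\to0$. For $m\in(0,1]$, let $X_N(m)=x_{\lceil Nm\rceil}$. Let $R_N$ be the piecewise linear function on $[0,1]$ with $R_N(n/N)=r_n/N$.

\begin{lemma}\label{lem:compact}
Every subsequence has a further subsequence along which the following hold.
\begin{enumerate}
\item $X_N\to X$ at the continuity points of a nondecreasing function $X:(0,1)\to\R$.
\item $V'(X)$ is integrable, and $S(m)=\frac12\int_0^mV'(X)$ satisfies $S(0)=S(1)=0$ and
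\[
\max_n|\sigma_n/N-S(n/N)|\to0 .
\]
\item $R_N\to R$ uniformly, where $R\ge0$ is continuous and $R(0)=R(1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tail}, the limit superior of $Q_N(|x|\ge t)$ is at most $C/(c_0(t-b)^3)$. Helly's theorem gives (1).

The same lemma shows that $\limsup_N\int_{\{|X_N|\ge t\}}|V'(X_N)|\to0$ as $t\to\infty$. Hence $V'(X_N)\to V'(X)$ in $L^1(0,1)$, and (2) follows from \eqref{eq:balance}.

In particular, $|\sigma_n|\le CN$. Summation by parts gives
\[
\sum_{n=1}^N(r_n+r_{n-1})w_n^2=\sum_{n=1}^N(r_n^2-r_{n-1}^2)w_n=-\sum_{n=1}^{N-1}\sigma_n\le CN^2 .
\]
Since $(r_n^{3/2}-r_{n-1}^{3/2})^2\le\frac94(r_n+r_{n-1})w_n^2$, we obtain
\[
N\sum_{n=1}^N\Big(R_N\big(\tfrac nN\big)^{3/2}-R_N\big(\tfrac{n-1}N\big)^{3/2}\Big)^2\le C .
\]
By Cauchy--Schwarz, the functions $R_N$ are uniformly H\"older of order $1/3$. They vanish at $0$ and $1$, so (3) follows from the Arzel\`a--Ascoli theorem.
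\end{proof}

Fix such a subsequence. For $0<m<m'<1$, the difference $X_N(m')-X_N(m)$ is a Riemann sum of $1/R_N$. As $X$ is finite, $R$ is not identically zero.

\begin{lemma}\label{lem:ode}
Let $I$ be a component of $\{R>0\}$. On $I$, we have $X'=1/R$ and $R^2R''=S$. The function $\psi>0$ defined on $X(I)$ by $\psi(X(m))=\sqrt{R(m)}$ solves \eqref{eq:sch} for some $E$. If $X$ stays bounded as $m\in I$ tends to an endpoint $m_0$ of $I$, then $S(m_0)<0$.
\end{lemma}

\begin{proof}
On compact subintervals of $I$, the Riemann sums converge, which gives $X'=1/R$. Also,
\[
N^2\Big(R_N\big(\tfrac{n+1}N\big)-2R_N\big(\tfrac nN\big)+R_N\big(\tfrac{n-1}N\big)\Big)=\frac{\sigma_n/N}{R_N(n/N)^2}
\]
converges uniformly there to $S/R^2$. Thus $R\in C^2(I)$ and $R''=S/R^2$. Moreover, the slopes $w_n$ of $R_N$ converge to $R'$ uniformly on compact subintervals.

Using $S'=V'(X)/2$, one checks that $E=V(X)-(R')^2-2S/R$ has zero derivative on $I$. Let $\zeta=2\psi'/\psi$. Since $d/dx=R\,d/dm$, we have $\zeta(X)=R'$ and $\zeta'(X)=S/R$. So $\zeta^2+2\zeta'=V-E$, which is \eqref{eq:sch}. We also get
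\[
S=(\psi^2\zeta')(X)=2\big(\psi\psi''-(\psi')^2\big)(X).
\]

Suppose $X(m)\to y\in\R$ as $m\to m_0$ within $I$. Then $\psi$ extends past $y$ as a nonzero solution of the linear equation \eqref{eq:sch}. Since $R(m_0)=0$, we have $\psi(y)=0$, and hence $\psi'(y)\ne0$. Thus $S(m_0)=-2\psi'(y)^2<0$.
\end{proof}

\subsection{Exclusion of nodes}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{thm:limit}}}]
Suppose a component $I$ has an endpoint $m_0\in(0,1)$. Since $X$ is bounded near $m_0$, Lemma \ref{lem:ode} gives $S(m_0)<0$. By Lemma \ref{lem:compact}(2), $\sigma_n<0$ for all large $N$ and all $n/N$ in a fixed neighborhood of $m_0$. So $R$ is concave near $m_0$. It is also nonnegative and vanishes at $m_0$, so it vanishes near $m_0$. This is impossible at an endpoint of $I$. Hence $I=(0,1)$.

Since $S(0)=S(1)=0$, Lemma \ref{lem:ode} now shows that $X$ is unbounded at both ends. So $\psi$ is a positive solution of \eqref{eq:sch} on $\R$, with $\int\psi^2\,dx=\int_0^1RX'\,dm=1$. As $V$ is bounded below, a square integrable solution is an eigenfunction. A positive one is not orthogonal to $\psi_0$, so $\psi=\psi_0$.

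Thus $X$ is the quantile function of $P$, $R=\rho(X)$ and $R'=\eta(X)$. These limits do not depend on the subsequence, so the whole sequence converges and $Q_N\to P$. As $X$ is continuous, $X_N\to X$ uniformly on compact subsets of $(0,1)$. The indices with $|x_n|\le L$ have $n/N$ in such a subset, which gives the second limit in \eqref{eq:local}. The first follows in the same way, since both of its terms are small when $n/N$ is near $0$ or $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}: Uniqueness of the stationary configuration}\label{sec:unique}

From now on we assume (P), and write $\jb x=(1+x^2)^{1/2}$. By Lemma \ref{lem:eta}, $\eta^{(k)}=\calO(\jb x^{p-k})$ for all $k\ge0$, and we can fix $L_0$ such that
\begin{equation}\label{eq:L0}
-\sgn(x)\eta(x)\ge c\jb x^p
\quad\text{and}\quad
-\eta'(x)\ge c\jb x^{p-1}
\qquad\text{for }|x|\ge L_0 .
\end{equation}

\subsection{A decomposition of $H$}

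For a function $f$, define
\begin{equation}\label{eq:T}
\calT[f]=\sum_{n=1}^Nf(x_n)-\sum_{n=1}^{N-1}\int_0^1f(x_n+sd_n)\,ds
=\frac{f(x_1)+f(x_N)}2+\sum_{n=1}^{N-1}D_n[f].
\end{equation}
Here $D_n[f]=\frac12(f(x_n)+f(x_{n+1}))-\int_0^1f(x_n+sd_n)\,ds$ is the error of the trapezoid rule. With suprema taken over $[x_n,x_{n+1}]$, it satisfies
\begin{equation}\label{eq:trap}
|D_n[f]|\le\tfrac14d_n\sup|f'|,
\qquad
|D_n[f]|\le\tfrac1{12}d_n^2\sup|f''| .
\end{equation}
For a vector $\xi$, write $\Delta\xi_n=\xi_{n+1}-\xi_n$. Summation by parts gives
\begin{equation}\label{eq:parts}
\sum_{n=1}^Nw_n\xi_n=-\sum_{n=1}^{N-1}r_n\Delta\xi_n,
\qquad\text{and so}\qquad
\sum_{n=1}^N\big(f'(x_n)+w_nf(x_n)\big)=\calT[f'] .
\end{equation}

Let $e_n=w_n-\eta(x_n)$ and $T=\calT[\eta']$. Equation \eqref{eq:sch} for $\psi_0$ reads $V=E_0+\eta^2+2\eta'$. Inserting $w_n^2=e_n^2+2w_n\eta(x_n)-\eta(x_n)^2$ in \eqref{eq:H}, and using \eqref{eq:parts}, we obtain on $\Omega_N$ the identity
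\begin{equation}\label{eq:decomp}
H=NE_0+|e|^2+2T .
\end{equation}
The Jacobian of $x\mapsto e$ is the symmetric matrix $A$ given by
\[
(A\xi)_n=-r_n^2\Delta\xi_n+r_{n-1}^2\Delta\xi_{n-1}-\eta'(x_n)\xi_n,
\]
where terms containing $r_0$ or $r_N$ are zero. Hence a configuration is stationary exactly when
\begin{equation}\label{eq:Ae}
Ae=-\nabla T .
\end{equation}

\subsection{Estimates at stationary configurations}

Take an arbitrary sequence of stationary configurations with $N\uparrow\infty$. The estimates below hold for $N$ large, and each $o(1)$ is uniform in $n$. By Theorem \ref{thm:limit}, $x_1\to-\infty$ and $x_N\to\infty$.

\begin{lemma}\label{lem:sup}
We have $\max_nd_n\to0$ and $\max_n|e_n|\to0$. Moreover, with the convention $d_0=d_N=0$,
\begin{equation}\label{eq:gradT}
|\partial_{x_n}T|\le C(d_{n-1}+d_n)\jb{x_n}^{p-3}+C\jb{x_n}^{p-2}\mathbf 1_{\{n=1\text{ or }N\}}
=o(1)\jb{x_n}^{p-1}.
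\end{equation}
\end{lemma}

\begin{proof}
If $x_{n+1}>b$, then \eqref{eq:balance} gives $2r_n^3\ge-\sigma_n\ge V'(x_N)/2$, which tends to infinity. The case $x_n<-b$ is symmetric. The remaining gaps lie in $[-b,b]$, and are $\calO(1/N)$ by \eqref{eq:local}. Thus $\max_nd_n\to0$. In particular, $\jb x$ changes by a bounded factor across each gap.

For $1<n<N$,
\[
\partial_{x_n}T=\eta''(x_n)-\int_0^1(1-s)\eta''(x_n+sd_n)\,ds-\int_0^1s\,\eta''(x_{n-1}+sd_{n-1})\,ds .
\]
For $n=1$ or $n=N$, one of the integrals is absent. Each integral equals $\frac12\eta''(x_n)$ up to $\calO(\jb{x_n}^{p-3})$ times the length of its gap. This gives \eqref{eq:gradT}.

Now let $n$ maximize $|e_n|$. If $|x_n|\le L_0$, then $|e_n|=o(1)$ by \eqref{eq:local}. Otherwise, maximality and \eqref{eq:L0} give
\[
c\jb{x_n}^{p-1}|e_n|\le-\eta'(x_n)|e_n|\le\sgn(e_n)(Ae)_n\le|\partial_{x_n}T| .
\]
By \eqref{eq:gradT}, again $|e_n|=o(1)$.
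\end{proof}

\begin{lemma}\label{lem:gaps}
For $1\le n<N$,
\begin{equation}\label{eq:gaps}
d_n\le\frac{C}{\min(n,N-n)\jb{x_n}^p}.
\end{equation}
Moreover, $\kappa_N:=\max_nd_n\jb{x_n}^{p-1}\to0$ and $\max_nr_n|\Delta e_n|\to0$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:rlower}
\sum_{j\le n}\jb{x_j}^p\le Cr_n\quad\text{if }x_n\le0,
\qquad
\sum_{j>n}\jb{x_j}^p\le Cr_n\quad\text{if }x_{n+1}\ge0 .
\end{equation}
If $x_j\le-L_0$, then $w_j=\eta(x_j)+o(1)\ge c\jb{x_j}^p$. As $r_n=\sum_{j\le n}w_j$, the first bound holds when $x_n\le-L_0$. When $-L_0<x_n\le0$, the sum is at most $C\max_jr_j+CN$. By \eqref{eq:local}, this is at most $CN$, while $r_n\ge cN$. The second bound is symmetric.

Every $n$ falls under one of the two cases in \eqref{eq:rlower}, and \eqref{eq:gaps} follows. Then
\[
d_n\jb{x_n}^{p-1}\le\min\Big(\frac C{\jb{x_n}},\ \jb{x_n}^{p-1}\max_jd_j\Big),
\]
so $\kappa_N\to0$.

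Finally, summing \eqref{eq:Ae} gives
\[
r_n^2\Delta e_n=\sum_{j\le n}\big(\partial_{x_j}T-\eta'(x_j)e_j\big)=-\sum_{j>n}\big(\partial_{x_j}T-\eta'(x_j)e_j\big).
\]
By Lemma \ref{lem:sup}, each summand is $o(1)\jb{x_j}^{p-1}$. So \eqref{eq:rlower} gives $r_n^2|\Delta e_n|\le o(1)r_n$.
\end{proof}

We next show that $A$ is positive, even though $-\eta'$ may be negative between the wells. Define
\[
\|\xi\|_*^2=\sum_{n=1}^{N-1}r_n^2(\Delta\xi_n)^2+\sum_{n=1}^N\jb{x_n}^{p-1}\xi_n^2 .
\]

\begin{lemma}\label{lem:positive}
For all $\xi\in\R^N$, we have $\xi\cdot A\xi\ge c\|\xi\|_*^2\ge c|\xi|^2$. Also, $\sum_n|e_n|\le C$.
\end{lemma}

\begin{proof}
Let $\tau>0$ be the Stein kernel of $P$, as in Lemma \ref{lem:stein}, and put $\tau_n=\tau(x_n)$. It satisfies $-\tau''-\eta\tau'-\eta'\tau=1$. Also $\tau'$ and $\tau'''$ are bounded, and $\tau''\to0$ at infinity. Taylor expansion at $x_n$ gives
\[
(A\tau)_n=-w_n\tau'(x_n)-\theta_n\tau''(x_n)-\eta'(x_n)\tau_n+\calO(\max_jd_j),
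\]
where $\theta_n=1$ for $1<n<N$ and $\theta_1=\theta_N=\frac12$. By Lemma \ref{lem:sup}, $(A\tau)_n=1+o(1)\ge\frac12$.

Expanding the squares verifies the identity
\[
\xi\cdot A\xi=\sum_{n=1}^N\frac{(A\tau)_n}{\tau_n}\xi_n^2
+\sum_{n=1}^{N-1}r_n^2\tau_n\tau_{n+1}\Big(\frac{\xi_{n+1}}{\tau_{n+1}}-\frac{\xi_n}{\tau_n}\Big)^2 .
\]
Since $\tau\le C\jb x^{1-p}$, this gives $\xi\cdot A\xi\ge c\sum_n\jb{x_n}^{p-1}\xi_n^2$. The other part of $\|\xi\|_*^2$ equals $\xi\cdot A\xi+\sum_n\eta'(x_n)\xi_n^2$, so it is also at most $C\,\xi\cdot A\xi$.

For the last claim, let $v_n=|e_n|$. The off-diagonal entries of $A$ are nonpositive, so $(Av)_n\le|(Ae)_n|=|\partial_{x_n}T|$. Pairing with $\tau$ and using \eqref{eq:gradT},
\[
\frac12\sum_nv_n\le v\cdot A\tau\le\sum_n\tau_n|\partial_{x_n}T|
\le C+C\sum_n\frac{d_{n-1}+d_n}{\jb{x_n}^2}\le C . \qedhere
\]
\end{proof}

\subsection{The Hessian of $H$}

\begin{proposition}\label{prop:hessian}
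There are $\varepsilon_N\to0$ such that, as quadratic forms,
\[
(2-\varepsilon_N)A^2\le\nabla^2H\le(2+\varepsilon_N)A^2 .
\]
\end{proposition}

\begin{proof}
Differentiate \eqref{eq:decomp} twice in the direction $\xi$. The second derivative of $r_n$ is $2r_n^3(\Delta\xi_n)^2$. After a summation by parts,
\[
\tfrac12\,\xi\cdot\nabla^2H\,\xi-|A\xi|^2
=-2\sum_{n<N}(r_n\Delta e_n)\,r_n^2(\Delta\xi_n)^2-\sum_ne_n\eta''(x_n)\xi_n^2+\xi\cdot\nabla^2T\,\xi .
\]
The two sums are $o(1)\|\xi\|_*^2$ by Lemmas \ref{lem:sup} and \ref{lem:gaps}. The last term equals
\[
\eta'''(x_N)\xi_N^2+\sum_{n<N}\int_0^1\Big(\eta'''(x_n)\xi_n^2-\eta'''(x_n+sd_n)(\xi_n+s\Delta\xi_n)^2\Big)ds .
\]
Here $|\eta'''(x_N)|\xi_N^2\le C\jb{x_N}^{-2}\|\xi\|_*^2$. The $n$th integrand is bounded in absolute value by
\[
Cd_n\jb{x_n}^{p-3}\Big(\xi_n^2+r_n|\Delta\xi_n|\big(|\xi_n|+|\xi_{n+1}|\big)\Big),
\]
so the integrals contribute at most $C\kappa_N\|\xi\|_*^2$. Finally, Lemma \ref{lem:positive} gives $\|\xi\|_*^2\le C\,\xi\cdot A\xi\le C|A\xi|^2$.
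\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{thm:unique}}}]
The sequence of stationary configurations above was arbitrary. So there is $N_0$ such that, for $N\ge N_0$, every critical point of $H$ has positive definite Hessian. Fix such an $N$.

The sublevel sets of $H$ are compact in $\Omega_N$. Indeed, a bound on $H$ bounds each $x_n$ and each $w_n$, and hence each $r_n$. So $H$ has a minimum. Every trajectory of $\dot x=-\nabla H$ accumulates at a critical point, and converges to it since that point is a nondegenerate minimum. The basins of the critical points are therefore disjoint, nonempty, open sets covering the convex set $\Omega_N$. Hence there is only one.

Now consider the relaxation algorithm. By conservation of energy, all the motion takes place in the sublevel set of the initial configuration. Let $\Lambda$ bound $\|\nabla^2H\|$ on this set, and suppose $\Lambda t_0^2\le\frac12$. For a step starting at $x$, put
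\[
\alpha=|\nabla H(x)|,\qquad \beta=\max_{t\le t_0}|\nabla H(x(t))-\nabla H(x)| .
\]
Then $|\dot x(t)|\le t(\alpha+\beta)$, so $\beta\le\frac12\Lambda t_0^2(\alpha+\beta)$, and thus $\beta\le\alpha/3$. Hence $|\dot x(t_0)|\ge\frac23t_0\alpha$, and the step lowers $H$ by at least $\frac29t_0^2\alpha^2$. It follows that $\nabla H\to0$ along the iterates. By compactness, they converge to the unique critical point.
\end{proof}

\section{Proof of Theorem \ref{thm:rates}: Span, Wasserstein-$1$ distance and energy}\label{sec:rates}

We keep the notation and estimates of Section \ref{sec:unique}.

\begin{lemma}\label{lem:span}
We have $-x_1\sim x_N\sim\ell_N$.
\end{lemma}

\begin{proof}
Let $k$ be the first index with $x_k\ge L_0$. Then $x_k\to L_0$, and $r_{k-1}$ and $r_k$ are of order $N$. On $[L_0,\infty)$ the function $|\eta|$ is increasing. By Lemma \ref{lem:sup}, $|\eta(x_n)|=(1+o(1))(r_{n-1}-r_n)$ for $n\ge k$. Therefore
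\begin{align*}
\int_{x_k}^{x_N}|\eta|&\le\sum_{n=k+1}^N\frac{|\eta(x_n)|}{r_{n-1}}
=(1+o(1))\sum_{n=k+1}^N\Big(1-\frac{r_n}{r_{n-1}}\Big)
\le(1+o(1))\Big(1+\log\frac{r_k}{r_{N-1}}\Big),\\
\int_{x_k}^{x_N}|\eta|&\ge\sum_{n=k}^{N-1}\frac{|\eta(x_n)|}{r_n}
=(1+o(1))\sum_{n=k}^{N-1}\Big(\frac{r_{n-1}}{r_n}-1\Big)
\ge(1+o(1))\log\frac{r_{k-1}}{r_{N-1}} .
\end{align*}
The integral is asymptotic to $ax_N^{p+1}/(p+1)$. Also $r_{N-1}=-w_N\sim ax_N^p$, so $\log r_{N-1}=o(x_N^{p+1})$. Hence $ax_N^{p+1}/(p+1)\sim\log N$. The argument for $x_1$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $N\,W_1(Q_N,P)\le\frac14(x_N-x_1)+C$.
\end{lemma}

\begin{proof}
Let $h$ be smooth and $1$-Lipschitz. Let $u$ be the solution of Stein's equation $u'+\eta u=h-\Exp_P[h]$ given in Lemma \ref{lem:stein}. By \eqref{eq:parts},
\[
N\big(\Exp_{Q_N}[h]-\Exp_P[h]\big)=\calT[u']-\sum_ne_nu(x_n).
\]
Both $u$ and $u'$ are bounded uniformly in $h$, and $\sum_n|e_n|\le C$. So by \eqref{eq:T} and Stein's equation, the right side equals
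\[
\sum_{n<N}D_n[h]-\sum_{n<N}D_n[\eta u]+\calO(1).
\]
By \eqref{eq:trap}, the first sum is at most $\frac14(x_N-x_1)$ in absolute value. Since $|(\eta u)''|\le C\jb x^p$, the second is bounded, using \eqref{eq:gaps}, by
\[
C\sum_{n<N}d_n^2\jb{x_n}^p\le C\sum_{n<N}\frac1{\min(n,N-n)^2}\le C . \qedhere
\]
\end{proof}

The lower bound is the usual argument for equal-weight approximation on the line; cf.\ \cite{XB}.

\begin{lemma}\label{lem:lower}
If $Q$ is the empirical distribution of any $N$ points, then $N\,W_1(Q,P)\ge(\frac12-o(1))\ell_N$.
\end{lemma}

\begin{proof}
Let $F$ and $X=F^{-1}$ be the distribution and quantile functions of $P$. The distribution function of $Q$ takes values in $\frac1N\Z$. Hence
\[
N\,W_1(Q,P)\ge\int_\R\operatorname{dist}(NF(x),\Z)\,dx=\int_0^1\operatorname{dist}(Nm,\Z)X'(m)\,dm .
\]
By \eqref{eq:L0}, $X'=1/\rho(X)$ decreases on $(0,\epsilon]$ for some $\epsilon\in(0,\frac12)$. If $j\ge0$ and $(j+2)/N\le\epsilon$, the interval $[\frac jN,\frac{j+1}N]$ therefore contributes at least
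\[
\frac1{4N}X'\Big(\frac{j+1}N\Big)\ge\frac14\Big(X\Big(\frac{j+2}N\Big)-X\Big(\frac{j+1}N\Big)\Big).
\]
These terms sum to $\frac14|X(1/N)|-\calO(1)$. By Lemma \ref{lem:eta}, $\log F(x)\sim-a|x|^{p+1}/(p+1)$ as $x\to-\infty$, so $|X(1/N)|\sim\ell_N$. The right tail contributes the same amount.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{thm:rates}}}]
By the three lemmas, only the energy remains. From \eqref{eq:decomp} and \eqref{eq:T},
\[
H-NE_0=\eta'(x_1)+\eta'(x_N)+|e|^2+2\sum_{n<N}D_n[\eta'] .
\]
We have $|e|^2\le\max_n|e_n|\sum_n|e_n|\to0$. By \eqref{eq:trap},
\[
\sum_{n<N}|D_n[\eta']|\le C\sum_{n<N}d_n^2\jb{x_n}^{p-3}\le C\kappa_N\sum_{n<N}\frac{d_n}{\jb{x_n}^2}\to0 .
\]
Finally, $\eta'(x_1)\sim\eta'(x_N)\sim-ap\,\ell_N^{\,p-1}$ by Lemmas \ref{lem:eta} and \ref{lem:span}.
\end{proof}

\section{Proof of Theorem \ref{thm:modes}: Convergence of the normal modes}\label{sec:modes}

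We compare $A$ with the quadratic form on $L^2(P)$ given by
\[
q(f)=\int\big((f')^2-\eta'f^2\big)\rho\,dx .
\]
Its spectrum is found by the standard commutation argument \cite{Deift}. Let $B=d/dx$ on $L^2(P)$, so that $B^*f=-f'-\eta f$. By cutoff and mollification, $C_c^\infty$ is a core for both $B$ and $B^*$. Multiplication by $\psi_0$ turns $B^*B$ into $\frac14(-4\,d^2/dx^2+V-E_0)$. Integration by parts gives $q(f)=\|B^*f\|^2$ on $C_c^\infty$, so the closure of $q$ is the form of $BB^*$.

The operators $BB^*$ and $B^*B$ are unitarily equivalent off their kernels. The kernel of $B^*$ is trivial, because $1/\rho\notin L^2(P)$. Thus the eigenvalues of $q$ are
\[
\lambda_j=\frac{E_j-E_0}4,\qquad j\ge1 .
\]
By cutoff, the form domain contains every $f\in H^1_{\rm loc}$ with $\int((f')^2+(1+|\eta'|)f^2)\rho\,dx<\infty$.

\begin{lemma}\label{lem:hardy}
For all $\xi\in\R^N$, we have $\sum_n\jb{x_n}^p\xi_n^2\le C\|\xi\|_*^2$.
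\end{lemma}

\begin{proof}
Let $s(x)=-x/\jb x$, so that $|s|\le1$ and $|s'|\le1$. By \eqref{eq:L0} and Lemma \ref{lem:sup}, $w_ns(x_n)\ge c\jb{x_n}^p-C$. Applying \eqref{eq:parts} to the vector $s(x_n)\xi_n^2$ gives
\[
\sum_nw_ns(x_n)\xi_n^2\le\sum_{n<N}\Big(\xi_n^2+r_n|\Delta\xi_n|\big(|\xi_n|+|\xi_{n+1}|\big)\Big)\le C\|\xi\|_*^2 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:eigen}
For each fixed $j$, the $j$th smallest eigenvalue $\lambda_j^N$ of $A$ converges to $\lambda_j$.
\end{lemma}

\begin{proof}
Identify $\xi\in\R^N$ with its piecewise linear interpolant on $[x_1,x_N]$. Let $\rho_N=r_n/N$ on $(x_n,x_{n+1})$. By \eqref{eq:local}, $\rho_N\to\rho$ locally uniformly. We have
\begin{equation}\label{eq:forms}
\frac{\xi\cdot A\xi}N=\int_{x_1}^{x_N}(\xi')^2\rho_N\,dx-\int\eta'\xi^2\,dQ_N,
\qquad
\frac{|\xi|^2}N=\int\xi^2\,dQ_N .
\end{equation}
For $\xi_n=f(x_n)$ with $f\in C_c^\infty$, these converge to $q(f)$ and $\int f^2\,dP$. The min-max principle gives $\limsup_N\lambda_j^N\le\lambda_j$.

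For the reverse inequality, pass to a subsequence along which $\lambda_j^N$ tends to its limit inferior $\lambda$. Take eigenvectors $\xi^1,\dots,\xi^j$ for the lowest $j$ eigenvalues, orthonormal in $L^2(Q_N)$. By Lemma \ref{lem:positive}, $\|\xi^i\|_*^2\le CN$, so they are bounded in $H^1_{\rm loc}$. Along a further subsequence, they converge to functions $f^1,\dots,f^j$, locally uniformly and weakly in $H^1_{\rm loc}$. By Lemma \ref{lem:hardy},
\[
\int_{|x|>L}(\xi^i)^2\,dQ_N\le CL^{-p},
\]
so the $f^i$ are orthonormal in $L^2(P)$.

Let $f=\sum_ic_if^i$ with $\sum_ic_i^2=1$, and apply \eqref{eq:forms} to $\sum_ic_i\xi^i$. For $L\ge L_0$, the contribution of $\{|x|>L\}$ is nonnegative. By weak lower semicontinuity,
\[
\int_{-L}^L\big((f')^2-\eta'f^2\big)\rho\,dx\le\lambda .
\]
Letting $L\to\infty$ shows that $f$ is in the form domain and $q(f)\le\lambda$. The min-max principle gives $\lambda_j\le\lambda$.
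\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{thm:modes}}}]
Since $A$ is positive, Proposition \ref{prop:hessian} and the min-max principle give $\omega_j^2=(2+o(1))(\lambda_j^N)^2$. As $\hbar=\sqrt8$, Lemma \ref{lem:eigen} yields $\hbar\omega_j\to4\lambda_j=E_j-E_0$.
\end{proof}

\appendix

\section{Properties of the ground state}

Assume (P). We use one classical fact, the Liouville--Green approximation \cite[Chapter 6]{Olver}: a solution of \eqref{eq:sch} that decays at $\pm\infty$ satisfies $2\psi'/\psi\sim\mp\sqrt V$ there.

\begin{lemma}\label{lem:eta}
As $|x|\to\infty$, we have $\eta(x)\sim-a\sgn(x)|x|^p$ and $\eta'(x)\sim-ap|x|^{p-1}$. For each $k\ge0$, $\eta^{(k)}=\calO(\jb x^{p-k})$. Moreover, if $\gamma\in\R$ and $f\in C^1(\R)$ grows at most polynomially, then
\begin{equation}\label{eq:gain}
|f'+\eta f|\le\jb x^\gamma\ \text{ on }\R
\qquad\text{implies}\qquad
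|f|\le C_\gamma\jb x^{\gamma-p}\ \text{ on }\R .
\end{equation}
\end{lemma}

\begin{proof}
The asymptotics of $\eta$ are the fact just quoted. In particular, $\rho$ decays faster than any power. L'H\^opital's rule gives
\begin{equation}\label{eq:hopital}
\frac1{\rho(x)}\int_x^\infty t^\gamma\rho(t)\,dt\sim\frac{x^{\gamma-p}}a\qquad(x\to\infty),
\end{equation}
and similarly at $-\infty$. If $f$ has polynomial growth, then
\[
f(x)=-\frac1{\rho(x)}\int_x^\infty(f'+\eta f)\rho=\frac1{\rho(x)}\int_{-\infty}^x(f'+\eta f)\rho .
\]
Using the first form for $x\ge0$ and the second for $x\le0$ proves \eqref{eq:gain}.

The equation $2\eta'+\eta^2=V-E_0$ shows inductively that each $\eta^{(k)}$ has polynomial growth. Differentiating it $k\ge1$ times,
\[
2\big(\eta^{(k+1)}+\eta\,\eta^{(k)}\big)=V^{(k)}-\sum_{0<i<k}\binom ki\eta^{(i)}\eta^{(k-i)} .
\]
By induction the right side is $\calO(\jb x^{2p-k})$, and \eqref{eq:gain} gives $\eta^{(k)}=\calO(\jb x^{p-k})$. For $k=1$ the right side is $V'$, and \eqref{eq:hopital} gives the asymptotics of $\eta'$.
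\end{proof}

\begin{lemma}\label{lem:stein}
For a smooth $1$-Lipschitz function $h$, let
\[
u(x)=\frac1{\rho(x)}\int_{-\infty}^x\big(h-\Exp_P[h]\big)\rho\,dt .
\]
Then $u'+\eta u=h-\Exp_P[h]$ and, with $C$ independent of $h$,
\[
|u|\le C\jb x^{1-p},\qquad|u'|\le C\jb x^{-p},\qquad|u''|\le C .
\]
For $h(x)=-x$, the solution is the Stein kernel $\tau$. It is positive, satisfies $-\tau''-\eta\tau'-\eta'\tau=1$, and has $\tau''=\calO(\jb x^{-p-1})$ and $\tau'''=\calO(\jb x^{-1})$.
\end{lemma}

\begin{proof}
We have $|h-\Exp_P[h]|\le C\jb x$, and $(h-\Exp_P[h])\rho$ has integral zero. So \eqref{eq:hopital} gives the bound on $u$. By Stein's equation, $u'$ has polynomial growth. Also,
\[
u''+\eta u'=h'-\eta'u
\]
is bounded uniformly in $h$. Hence \eqref{eq:gain} gives the bound on $u'$, and the same equation then bounds $u''$.

For $h(x)=-x$, the last display is the stated equation for $\tau$. The function $\rho\tau$ increases up to the mean of $P$, decreases after it, and vanishes at $\pm\infty$. So $\tau>0$. Differentiating once more,
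\[
\tau'''+\eta\tau''=-2\eta'\tau'-\eta''\tau=\calO(\jb x^{-1}).
\]
Now \eqref{eq:gain} gives the bound on $\tau''$, and the bound on $\tau'''$ follows.
\end{proof}

\end{document}
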